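\documentclass[12pt]{amsart}

\usepackage{amssymb,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tSp}{\widetilde{Sp}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Surface bundles of signature four]{The star relation, commutators
and surface bundles of signature four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Endo, Korkmaz, Kotschick,
Ozbagci and Stipsicz that for every fiber genus $h\geq 3$ some surface
bundle over the surface of genus $9$ has signature $4$. The argument
uses the star and lantern relations on one three-holed torus, and
gives base genus $8$. The signature is read off from a $2\times 2$
matrix.
\end{abstract}

\maketitle

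\section{Introduction}
\label{first}

Unlike the Euler characteristic, the signature need not be
multiplicative in fiber bundles: Atiyah~\cite{A} and Kodaira~\cite{Kd}
found surface bundles over surfaces whose signature is not zero.
Meyer~\cite{M} showed that the signature of such a bundle is divisible
by $4$, and that it vanishes if the fiber has genus at most $2$.
Write $\Sigma_g$ for the closed oriented surface of genus $g$. For
$h\geq 3$, let $g_h(n)$ be the least $g$ for which some
$\Sigma_h$-bundle over $\Sigma_g$ has signature $4n$, and put
$$
G_h=\lim_{n\to\infty}\frac{g_h(n)}{n} \ .
$$
The study of these numbers goes back to Problem 2.18 in~\cite{Ki}.

Endo~\cite{E} proved that $g_h(1)\leq 111$. Endo, Korkmaz, Kotschick,
Ozbagci and Stipsicz~\cite{EKKOS} lowered this to $9$, so that
$g_h(n)\leq 8|n|+1$. They subtract Lefschetz fibrations from each
other, and find the signatures by evaluating Meyer's cocycle on
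explicit words in Dehn twists. For fiber genus $3$ the base genus was
later reduced to $8$ by Lee~\cite{L}, to $7$ by Monden~\cite{Mo} and
to $5$ by Baykur and Korkmaz~\cite{BK}. Lee again subtracts Lefschetz
fibrations. The other two papers develop techniques for shortening
products of commutators, and obtain the signature from theorems which
assign signatures to the relators of the mapping class group,
see~\cite{EN}.

The purpose of this paper is to give a simple proof of the following
statement, which contains the main theorem of~\cite{EKKOS}.

\begin{thm}\label{main1}
Let $h\geq 3$ and $g\geq 8$. Then some $\Sigma_h$-bundle over
$\Sigma_g$ has signature $4$. Moreover, $g_h(n)\leq 7|n|+1$ for all $n$.
\end{thm}

The other two theorems of~\cite{EKKOS} follow as well, with $8$ in
place of $9$ and with $14$ in place of $16$.

\begin{thm}\label{main2}
Let $h\geq 3$ and $g\geq 8$. Then some $\Sigma_h$-bundle over
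$\Sigma_g$ has signature $4\lfloor h/3\rfloor\geq 4\frac{h-2}{3}$.
\end{thm}

\begin{thm}\label{main3}
We have $G_h\leq\frac{14}{h-1}$ for odd $h\geq 3$, and
$G_h\leq\frac{14}{h-2}$ for even $h\geq 4$.
\end{thm}

These numbers are not records; see~\cite{BK} for the base genus
and~\cite{BD,Mo} for $G_h$. What is new is the proof. We lift Dehn
twists to a central extension of the mapping class group by $\Z$, in
which the star relation holds up to a generator $z$ of the kernel. The
star relation involves the cube of a product $A$ of three commuting
twists. The main observation is that three lantern relations,
\emph{inside the same three-holed torus}, split $A$ into three
commuting commutators. A count then shows that $z$ is a product of
eight commutators, and this one identity gives both the bundle and its
signature. No Lefschetz fibration, signature cocycle or presentation
of the mapping class group is needed, and the entries of the
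commutators never have to be written down. Besides the two relations,
we quote only the classical expression of the signature as a Chern
number.

The individual tools are known. Lifts of Dehn twists to central
extensions were studied by Gervais~\cite{G1} and by Masbaum and
Roberts~\cite{MR}; for the use of the symplectic group
see~\cite{ABKP,Sm}. The star relation is among Lee's
ingredients~\cite{L}. Pairing twists into commutators, as in
Lemma~\ref{l:pair}, is the device of~\cite{KO,EKKOS}.
Identity~\eqref{collect} is used to shorten powers of twists
in~\cite{BKM,Mo}, and gives the same saving as Culler's
expression~\cite{Cu} of the cube of a commutator by two commutators.

In Section~\ref{second} we lift the two relations, and in
Section~\ref{third} we count the commutators. Section~\ref{fourth}
converts the result into surface bundles, and the Theorems are deduced
in Section~\ref{fifth}.

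\section{Lifting Dehn twists}
\label{second}

Let $R$ be the three-holed torus of Figure~\ref{torus}, with boundary
curves $d_1,d_2,d_3$. The curve $b$ meets each of the disjoint curves
$a_1,a_2,a_3$ once. The $a_i$ cut $R$ into pairs of pants
$P_1,P_2,P_3$, where $P_i$ is bounded by $d_i,a_j,a_k$. Here and below
$(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Glue a four-holed
sphere $Q$ to $R$ along $d_1,d_2,d_3$. The result is a surface $S$ of
genus $3$ with one boundary component. Let $\Gamma$ be its mapping
class group relative to the boundary, and let $t_c\in\Gamma$ be the
right-handed Dehn twist along a simple closed curve $c$.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw[dashed] (0,0)--(9,0) (0,2.8)--(9,2.8);
\foreach \x/\n in {0/1,3/2,6/3,9/1}
  {\draw[thick] (\x,0)--(\x,2.8) node[above] {$a_{\n}$};}
\draw[thick] (0,0.7)--(9,0.7) node[right] {$b$};
\foreach \x/\n in {1.5/3,4.5/1,7.5/2}
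  {\draw[thick,fill=gray!25] (\x,1.75) circle (0.4);
   \node at (\x+0.75,1.75) {$d_{\n}$};
   \node at (\x,-0.4) {$P_{\n}$};}
\end{tikzpicture}
\end{center}
\caption{The surface $R$. Opposite sides are identified and the shaded
disks are removed.}
\label{torus}
\end{figure}

We use two standard relations, cf.~\cite{FM}. The first is the
{\em star relation}~\cite{G2}
$$
(t_{a_1}t_{a_2}t_{a_3}t_b)^3=t_{d_1}t_{d_2}t_{d_3} \ .
$$
The second is the {\em lantern relation}~\cite{J}, applied to the
four-holed sphere $P_j\cup P_k$, whose interior contains $a_i$. It
says that
$$
t_{a_j}t_{a_k}t_{d_j}t_{d_k}=t_{a_i}t_{x_i}t_{y_i} \ ,
$$
where each of the curves $x_i$ and $y_i$ cuts $P_j\cup P_k$ into two
pairs of pants. We need to know nothing more about $x_i$ and $y_i$.

Let $V=H_1(S;\R)$. We choose the sign of the intersection form so that
$t_c$ acts by $u\mapsto u+\langle [c],u\rangle [c]$. The kernel of the
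universal covering $\tSp(V)\to Sp(V)$ is the central subgroup
$\pi_1(Sp(V))\cong\Z$. Pulling back this covering gives a central
extension
$$
1\longrightarrow\Z\longrightarrow\tG\longrightarrow\Gamma
\longrightarrow 1 \ .
$$
Thus an element of $\tG$ is a mapping class together with a lift to
$\tSp(V)$ of its action on $V$.

For $v\in V$, let $\tau(v)\in\tSp(V)$ be the class of the path of
transvections $u\mapsto u+s\langle v,u\rangle v$, $0\leq s\leq 1$.
The map $\tau$ is continuous, $\tau(0)=1$ and $\tau(-v)=\tau(v)$.
Conjugation by any lift of $\phi\in Sp(V)$ takes $\tau(v)$ to
$\tau(\phi v)$. Put
$$
T_c=(t_c,\tau([c]))\in\tG \ .
$$
Then conjugation by any lift of $f\in\Gamma$ takes $T_c$ to
$T_{f(c)}$. In particular, $T_c$ and $T_{c'}$ commute if $c$ and $c'$
are disjoint.

\begin{lem}\label{l:shrink}
Let $W\subset V$ be a symplectic subspace, possibly zero, and let
$L\subset W^{\perp}$ be isotropic. Suppose that
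$\zeta=\prod_{\nu}\tau(w_\nu+l_\nu)^{\pm 1}$, with $w_\nu\in W$ and
$l_\nu\in L$, lies over the identity of $Sp(V)$. Then
$\zeta=\prod_{\nu}\tau(w_\nu)^{\pm 1}$, with the same exponents.
\end{lem}
\begin{proof}
Extending a basis of $L$ to a symplectic basis of $W^\perp$, we find
for each $s>0$ an element of $Sp(V)$ which is the identity on $W$ and
multiplication by $s$ on $L$. Since $\zeta$ is central, conjugating by
a lift of this element gives
$\zeta=\prod_{\nu}\tau(w_\nu+sl_\nu)^{\pm 1}$. Let $s$ tend to $0$.
\end{proof}

\begin{prop}\label{p:lift}
In $\tG$ we have
\begin{equation}\label{lantern}
T_{a_j}T_{a_k}T_{d_j}T_{d_k}=T_{a_i}T_{x_i}T_{y_i} \ ,
\end{equation}
and the kernel of $\tG\to\Gamma$ is generated by
\begin{equation}\label{star}
z=(T_{a_1}T_{a_2}T_{a_3}T_b)^3\,T_{d_1}^{-1}T_{d_2}^{-1}T_{d_3}^{-1} \ .
\end{equation}
\end{prop}
\begin{proof}
The curves in~\eqref{lantern} lie in a planar surface, so their
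classes span an isotropic subspace. Thus~\eqref{lantern} follows from
the lantern relation and Lemma~\ref{l:shrink} with $W=0$.

By the star relation, $z$ lies in the kernel. Orient $a_1$ and $b$ so
that their classes $\alpha$ and $\beta$ satisfy
$\langle\alpha,\beta\rangle=1$. Let $W$ be the plane they span, and
let $L$ be the span of the $[d_i]$. The pairs of pants show that
$[a_i]\in\pm\alpha+L$ for all $i$. So Lemma~\ref{l:shrink} gives
$z=(\tau(\alpha)^3\tau(\beta))^3$. The inclusion of $Sp(W)=SL(2,\R)$
in $Sp(V)$ is an isomorphism on $\pi_1$, so we may compute in
$SL(2,\R)$, where $\tau(\alpha)^3\tau(\beta)$ is the class of the path
$$
M_s=\begin{pmatrix}1&3s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-s&1\end{pmatrix} \ ,\qquad 0\leq s\leq 1 \ .
$$
The trace of $M_s$ is $2-3s^2$, so for $0<s\leq 1$ there is no real
eigenvector. Hence this path turns every ray in $W$ through an angle
strictly between $0$ and $\pi$, and by continuity it turns all rays in
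the same direction. Its cube is a loop which turns a ray through an
angle strictly between $0$ and $3\pi$, that is, through $2\pi$. Such a
loop generates $\pi_1(SL(2,\R))$.
\end{proof}

\section{Commutators in the central extension}
\label{third}

Call an ordered pair $(u,v)$ of disjoint simple closed curves in $S$
{\em nonseparating} if $S\setminus(u\cup v)$ is connected. Let
$C\subset\tG$ be the set of elements $T_uT_v^{-1}$ given by such
pairs. By the classification of surfaces, $\Gamma$ acts transitively
on nonseparating pairs. So $C$ is a single conjugacy class, and
exchanging $u$ and $v$ shows that it is closed under inversion. We
write $[x,y]=xyx^{-1}y^{-1}$.

\begin{lem}\label{l:pair}
If $p,q\in C$ and $m\in\Z$, then $p^m$ and $p^mq^m$ are commutators.
\end{lem}
\begin{proof}
Write $p=T_uT_v^{-1}$, and choose $f,f'\in\tG$ with $T_v=fT_uf^{-1}$
and $q=f'p^{-1}f'^{-1}$. Then $p^m=[T_u^m,f]$ and $p^mq^m=[p^m,f']$.
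\end{proof}

The pairs $(b,d_i)$, $(x_i,d_j)$ and $(y_i,d_k)$ are nonseparating.
For the first, $R\setminus b$ is connected and is attached to $Q$
along $d_j$. For the other two, cut $P_j\cup P_k$ along $x_i$ or
$y_i$. Each half is attached to the connected surface $P_i\cup Q$
along two circles, of which at most one is removed.

\begin{prop}\label{p:eight}
The element $z$ is a product of eight commutators in $\tG$.
\end{prop}
\begin{proof}
Put $A=T_{a_1}T_{a_2}T_{a_3}$ and $r_i=T_bT_{d_i}^{-1}\in C$. The
$T_{d_i}$ commute with $A$ and $T_b$, so~\eqref{star} reads
$$
z=Ar_1\,Ar_2\,Ar_3=A^3\,(A^{-2}r_1A^2)(A^{-1}r_2A)\,r_3 \ .
$$
The three elements $c_i=T_{a_i}^{-1}T_{a_j}T_{a_k}$ commute with each
other, and their product is $A$. Hence
$$
A^3=c_1^3c_2^3c_3^3 \ .
$$
By~\eqref{lantern} we have $c_i=p_iq_i$, where
$p_i=T_{x_i}T_{d_j}^{-1}$ and $q_i=T_{y_i}T_{d_k}^{-1}$ lie in $C$.
Therefore
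\begin{equation}\label{collect}
c_i^3=p_i\,(q_ip_iq_i^{-1})(q_i^2p_iq_i^{-2})\,q_i^3 \ .
\end{equation}
Altogether, $z$ is a product of twelve elements of $C$ and the three
cubes $q_i^3$. Moving the cubes to the right only conjugates the other
factors, so
$$
z=(e_1e_2)(e_3e_4)\cdots(e_{11}e_{12})\,(q_1^3q_2^3)\,(q_3^3)
\qquad\text{with } e_1,\ldots,e_{12}\in C \ .
$$
By Lemma~\ref{l:pair}, each of the eight brackets is a commutator.
\end{proof}

\section{Signatures of the bundles}
\label{fourth}

We recall the signature formula of Atiyah~\cite{A} and
Meyer~\cite{M}: the signature of a $\Sigma_h$-bundle $X\to\Sigma_g$
is, up to sign, four times the first Chern number of the flat
symplectic vector bundle with fiber $H_1(\Sigma_h;\R)$. Suppose that
the standard generators of $\pi_1(\Sigma_g)$ act on this fiber by
$A_\nu,B_\nu\in Sp(2h,\R)$. Lifts $\tilde A_\nu,\tilde B_\nu$ to the
universal cover trivialize the flat bundle over the $1$-skeleton, and
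the product of their commutators is the clutching loop of the
$2$-cell, cf.~\cite{Mi}. So the formula reads
\begin{equation}\label{sign}
\sigma(X)=\pm 4\prod_{\nu=1}^g[\tilde A_\nu,\tilde B_\nu] \ ,
\end{equation}
where the product lies in $\pi_1(Sp(2h,\R))=\pi_1(U(h))$, identified
with $\Z$ by the determinant.

\begin{prop}\label{p:bundle}
Let $g\geq 8$ and $1\leq n\leq h/3$. There is a $\Sigma_h$-bundle over
$\Sigma_g$ of signature $4n$ which contains a trivial disk subbundle
$\Sigma_g\times D^2$.
\end{prop}
\begin{proof}
By Proposition~\ref{p:eight}, after adding trivial commutators, $z$ is
a product of $g$ commutators in $\tG$. Their images in $\Gamma$ have
product $1$, and so define an $S$-bundle over $\Sigma_g$ with
trivialized boundary. Embed $n$ disjoint copies of $S$ in $\Sigma_h$,
preserving orientations. Let $X$ be made of this bundle on each copy
and of the product bundle on the complement. The latter part contains
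a trivial disk subbundle.

The monodromy acts on $H_1(\Sigma_h;\R)=V^{\oplus n}\oplus V'$
diagonally on the copies of $V$ and trivially on $V'$. This embedding
$Sp(V)\to Sp(2h,\R)$ induces multiplication by $n$ on $\pi_1$, and $z$
generates $\pi_1(Sp(V))$ by Proposition~\ref{p:lift}.
So~\eqref{sign} gives $\sigma(X)=\pm 4n$. If the sign is negative,
reverse the orientation of the base.
\end{proof}

\begin{rem}
As a check, we have used nine lantern relations and one star relation.
In the calculus of Endo and Nagami~\cite{EN} these contribute
$9\cdot 1-5=4$ to the signature.
\end{rem}

\section{Upper bounds for the base genus}
\label{fifth}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
The bundles are those of Proposition~\ref{p:bundle} with $n=1$ and
with $n=\lfloor h/3\rfloor$. For $n\neq 0$, pull back the bundle of
signature $4$ over $\Sigma_8$ to a connected covering of degree $|n|$.
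The new base has genus $7|n|+1$, and for a suitable orientation the
signature is $4n$. For $n=0$ take a product.
\end{proof}

For the asymptotic bounds we use fiberwise coverings, following
Morita~\cite{Mor} and~\cite{EKKOS}.

\begin{proof}[Proof of Theorem~\ref{main3}]
Fiber sums show that $g_h$ is subadditive, so the limit $G_h$ exists.
If a $\Sigma_h$-bundle over $\Sigma_g$ has signature $4n>0$, then its
pullbacks to coverings of the base give $G_h\leq(g-1)/n$.

Let $X\to\Sigma_8$ be the bundle of Proposition~\ref{p:bundle} with
$h=3$ and $n=1$. The section $\Sigma_8\times\{0\}$ gives a splitting
$\pi_1(X)=\pi_1(\Sigma_3)\rtimes\pi_1(\Sigma_8)$. Fix $d\geq 1$ and a
subgroup $N\subset\pi_1(\Sigma_3)$ of index $d$. There are only
finitely many such subgroups, so the stabilizer
$H\subset\pi_1(\Sigma_8)$ of $N$ has finite index $m$. The subgroup
$N\rtimes H$ defines a covering $X'\to X$ of degree $dm$. Thus $X'$
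has signature $4dm$, and is a $\Sigma_{2d+1}$-bundle over
$\Sigma_{7m+1}$.

Since $H\subset N\rtimes H$, the disk subbundle of $X$ lifts to a
subbundle $\Sigma_{7m+1}\times D^2$ of $X'$. Replace it by the product
of $\Sigma_{7m+1}$ with a one-holed torus. This raises the fiber genus
to $2d+2$. Both products have signature zero, so by Novikov additivity
the signature is still $4dm$. Hence $G_{2d+1}$ and $G_{2d+2}$ are both
at most $7/d$, as claimed.
\end{proof}

\end{document}
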